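\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\OPT}{\mathrm{OPT}_{\mathrm{simple}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\title{Learning Gains From Trade with One Seller:\\ A Short Proof by Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff, Frey and Nisan studied deterministic, dominant-strategy, strongly budget-balanced mechanisms for one seller and two buyers. Their main theorem says that when values are independent, such a mechanism with nearly optimal gains from trade can be learned from samples in polynomial time. We give a short proof of this theorem. We run Myerson's auction among the buyers, with each revenue curve replaced by a curve of fixed-price gains from trade, and offer the resulting price to the seller. One convex hull per buyer takes the place of the characterization, the reduction to monotone prices and the dynamic program of the original proof. The same argument covers any number of buyers, a case that was left open.
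\end{abstract}

\section{Introduction}

An item should end up with whoever values it most. When values are private and nobody subsidizes the market, this cannot always be arranged, even between one seller and one buyer \cite{MS83}. A designer must therefore settle for the largest gains from trade (GFT) that incentives allow, and often has only samples of the values to work with. Babaioff, Frey and Nisan \cite{BFN24} posed this learning problem for the following class.

\begin{definition}
A mechanism is \emph{simple} if it is deterministic, dominant-strategy incentive compatible, ex-post individually rational, normalized (agents who do not trade have no transfers) and strongly budget-balanced (the seller receives exactly what the buyer pays).
\end{definition}

For one seller and two buyers, they showed that learning is impossible under arbitrary correlation. Their main result \cite[Theorem 4]{BFN24} is that it can be done efficiently under independence. This positive result is the one we reprove.

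\subsection*{Starting point: fixed prices}

With a single buyer $i$, a simple mechanism is essentially a fixed price \cite{HR87}. If the seller's value is $v_s$ and the buyer's is $v_i$, the price $p$ yields the expected gains
\begin{equation}\label{eq:g}
g_i(p)=\E\bigl[(v_i-v_s)\,\one\{v_s\le p\le v_i\}\bigr].
\end{equation}

With several buyers, we can hold a truthful auction among them and offer the winner's price to the seller. Buyer $i$ then faces a threshold $t_i$ set by the other buyers, and under independence the expected gains are $\sum_i\E[g_i(t_i)]$. The expected \emph{revenue} of the auction has exactly the same form, with $p\Pr[v_i\ge p]$ in place of $g_i(p)$. The ironing method of Myerson \cite{Mye81}, in the marginal-revenue form of Bulow and Roberts \cite{BR89}, maximizes such a sum without using the formula for revenue. Our proof rests on this observation.

\subsection*{Beyond one buyer: an auction with scores}

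\begin{definition}\label{def:score}
A \emph{score function} is a non-decreasing, right-continuous function from $\mathbb{R}_{\ge0}$ to $\mathbb{R}_{\ge0}$ that takes finitely many values. Given score functions $\phi=(\phi_1,\dots,\phi_k)$ for $k$ buyers, the \emph{leader} is the buyer with the highest positive score $\phi_i(v_i)$, with ties going to the lowest index. There is no leader if all scores are zero. The \emph{score mechanism} $M_\phi$ sets the price to the least bid with which the leader would still lead, and sells to him if the seller's bid is at most that price.
\end{definition}

We take the scores of buyer $i$ to be the slopes of the upper convex hull of $g_i(p)$, plotted against $\Pr[v_i\ge p]$, with negative slopes replaced by zero.

\begin{theorem}\label{thm:opt}
Let $\bU=U_s\times U_1\times\dots\times U_k$ be an explicitly given product distribution whose marginals have $m$ support points in total. In $O(m\log m)$ arithmetic operations one can compute score functions $\phi$ such that $M_\phi$ maximizes GFT on $\bU$ among all simple mechanisms. The maximum equals $\E[\max_i\phi_i(v_i)]$.
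\end{theorem}

\subsection*{Unknown distributions: a learning algorithm}

As in \cite{BFN24}, the learner optimizes for the product of the empirical marginals. Write $\OPT(\bV)$ for the supremum of the expected GFT of simple mechanisms on $\bV$.

\begin{theorem}\label{thm:learn}
Let $\bV=V_s\times V_1\times\dots\times V_k$ be any product distribution on $[0,1]^{k+1}$, and let $\varepsilon,\delta\in(0,1)$. From
\[
n=\left\lceil\frac{32(k+1)^2}{\varepsilon^2}\ln\frac{2k+3}{\delta}\right\rceil
\]
samples of $\bV$, a polynomial-time algorithm computes a simple mechanism whose expected GFT on $\bV$ is at least $\OPT(\bV)-\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

For $k=2$, Theorems \ref{thm:opt} and \ref{thm:learn} give Theorems 3 and 4 of \cite{BFN24}. The case $k\ge3$ is listed there as an open problem. We treat general $k$ because it needs no extra argument.

The original proof, which is the only one we know of, has four stages. It represents simple mechanisms by compatible pairs of price functions. It makes the pair monotone and tight through three rounds of constrained re-optimization, supported by a semicontinuity argument. It optimizes over such pairs by a two-dimensional dynamic program. Finally, it bounds the error of rounding values to the sample.

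Here a convex hull (Lemma \ref{lem:hull}) and one upper bound (Lemma \ref{lem:upper}) replace the first three stages. They are needed only for finite distributions, and we never modify a mechanism or ask what the optimum for $\bV$ looks like. For the last stage we exchange one marginal at a time (Lemma \ref{lem:stable}). The only results used without proof are two textbook concentration inequalities. The direct upper bound also covers some simple mechanisms that the representation in \cite{BFN24} misses (Appendix \ref{app:bossy}).

\subsection*{Open Problems}

Our argument uses the facts that there is one seller and that she receives the buyer's whole payment. It does not answer the questions of \cite{BFN24} about markets with several agents on both sides, or about weak budget balance. We also do not determine the best dependence of $n$ on $k$.

\subsection{Additional related work}

The tools that we combine are known. Ironing for finitely supported distributions, and its use in learning auctions, appear in Elkind \cite{Elk07}. Hartline and Roughgarden \cite{HR08} apply ironing to an objective other than revenue. Exchanging marginals one at a time is the hybrid argument of Cai and Daskalakis \cite[Section 4]{CD17}; see \cite{HMS26} for a general theory of uniform convergence in product spaces. Concentration of a fixed mechanism's performance on a product of empirical marginals was used by Devanur, Huang and Psomas \cite{DHP16}. Our contribution is the reduction of this market to ironing the curves $g_i$, with the proof that no simple mechanism does better.

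For bilateral trade, Cesa-Bianchi et al.\ \cite{CCC21} study learning a fixed price online. Shi, Liu and Wan \cite{SLW26} bound the sample complexity of the Bayesian second-best mechanism, and they too transfer GFT between distributions whose marginal distribution functions are close.

\section{Model and Notation}

A seller with value $v_s$ owns one item, and $k$ buyers have values $v=(v_1,\dots,v_k)$. Values and bids lie in $\mathbb{R}_{\ge0}$. We write $v_{-i}$ for the values of the \emph{buyers} other than $i$, and $x^+$ for $\max\{x,0\}$.

\subsection{Simple Mechanisms}

On each bid profile, a simple mechanism either does nothing or has one buyer $i$ buy from the seller at some price $p$. In the second case these two agents have utilities $v_i-p$ and $p-v_s$. All other utilities are zero. Whatever the others bid, a truthful bid maximizes an agent's utility and makes it non-negative. We need only the following standard consequence.

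\begin{lemma}\label{lem:tax}
In a simple mechanism, fix the bids of all agents but one, and suppose that this agent trades at price $p$ with some bid. Then the price is $p$ whenever the agent trades. The set of bids that trade is $(p,\infty)$ or $[p,\infty)$ for a buyer, and $[0,p)$ or $[0,p]$ for the seller. In particular the seller's set, being nonempty, contains $0$.
\end{lemma}

\begin{proof}
If two bids traded at different prices, an agent whose value is the bid with the worse price would gain by submitting the other. An agent who strictly gains from trading at $p$ can obtain that trade with some bid, and so must obtain it with the truthful bid. An agent who strictly loses from it does not trade, by individual rationality.
\end{proof}

\subsection{Gains From Trade}

The \emph{gain} of a mechanism $M$ at $(v_s,v)$ is $v_i-v_s$ if buyer $i$ buys, and zero if nobody does. For a simple mechanism it is the sum of the utilities, so it lies in $[0,1]$ when the values do. Its expectation under $\bV$ is denoted $\GFT(M,\bV)$. As usual, allocation rules are taken to be measurable, so that this expectation exists.

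\section{Computing an Optimal Mechanism for Finite Distributions}

\subsection{Score Mechanisms}

Call $x$ a \emph{step} of a score function if $x$ is the least point at which the function takes one of its positive values.

\begin{lemma}\label{lem:simple}
In $M_\phi$, buyer $i$ leads exactly when $v_i\ge t_i$, where the threshold $t_i=t_i(v_{-i})$ is a step of $\phi_i$ or $\infty$, and is non-decreasing in each other buyer's bid. The mechanism $M_\phi$ is simple.
\end{lemma}

\begin{proof}
Given $v_{-i}$, whether $i$ leads depends only on his score. Leading requires a positive score, and it is preserved when his score rises or another score falls. This proves the claims about $t_i$.

Thus buyer $i$ buys exactly when $v_s\le t_i\le v_i$, and he pays $t_i$ to the seller. Each agent faces either no offer or a price determined by the other agents, and a truthful bid accepts exactly when the resulting utility is non-negative. Hence $M_\phi$ is simple.
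\end{proof}

\subsection{Description of the Algorithm}

For the rest of this section, all probabilities and expectations, including \eqref{eq:g}, refer to a finitely supported product distribution $\bU$. Let $q_i(p)=\Pr[v_i\ge p]$, and note that $q_i(\infty)=g_i(\infty)=0$.

\begin{algorithm}[Computing the scores]\label{alg:hull}
For each buyer $i$:
\begin{enumerate}
\item Plot the points $(q_i(p),g_i(p))$ for $p\in\operatorname{supp}(U_i)\cup\{\infty\}$.
\item Starting at $(0,0)$, follow their upper convex hull for as long as its slope is positive. Let $\infty=c_0>c_1>\dots>c_r$ be the prices of the vertices visited, and let $\lambda_1>\dots>\lambda_r>0$ be the slopes of the edges. Possibly $r=0$.
\item Set $\phi_i=\lambda_\ell$ on $[c_\ell,c_{\ell-1})$ for $1\le\ell\le r$, and $\phi_i=0$ on $[0,c_r)$.
\end{enumerate}
\end{algorithm}

The output $\phi_i$ is a score function with steps $c_1,\dots,c_r$. It is defined for all bids, including those outside the support.

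\begin{lemma}\label{lem:hull}
For every $p\in\operatorname{supp}(U_i)\cup\{\infty\}$,
\[
g_i(p)\le\E\bigl[\phi_i(v_i)\,\one\{v_i\ge p\}\bigr],
\]
with equality if $p$ is a step of $\phi_i$ or $\infty$.
\end{lemma}

\begin{proof}
Let $H$ be the function on $[0,1]$ whose graph follows the $r$ edges and then stays level. No plotted point lies above this graph, and the points of $c_0,\dots,c_r$ lie on it. For a support point $a$, the score $\phi_i(a)$ is the slope of $H$ between $\Pr[v_i>a]$ and $\Pr[v_i\ge a]$, an interval of length $\Pr[v_i=a]$. The expectation therefore telescopes to $H(q_i(p))$.
\end{proof}

Put $\Phi(v)=\max_i\phi_i(v_i)$. Conditioning on $v_{-i}$ and using Lemmas \ref{lem:simple} and \ref{lem:hull}, we get
\begin{equation}\label{eq:value}
\GFT(M_\phi,\bU)=\sum_i\E[g_i(t_i)]=\sum_i\E\bigl[\phi_i(v_i)\,\one\{i\text{ leads}\}\bigr]=\E[\Phi].
\end{equation}

\subsection{Proof of Theorem \ref{thm:opt}}

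It remains to bound an arbitrary simple mechanism. Such a mechanism may break ties in any way, and may let the seller's bid affect who buys. We handle both possibilities by counting the agents' utilities one price at a time.

\begin{lemma}\label{lem:upper}
Every simple mechanism $M$ satisfies $\GFT(M,\bU)\le\E[\Phi]$.
\end{lemma}

\begin{proof}
Fix a price $p$. Let $W_i(z)$ be the set of buyer profiles $v$ at which $i$ buys at price $p$ when the seller bids $z$, and let $L=\bigcup_iW_i(0)$. We show that trades at price $p$ contribute at most $\E[\Phi\one_L]$ to the GFT. This suffices: only finitely many prices occur on the support, their sets $L$ are disjoint, and $\Phi\ge0$.

Put $F=\Pr[v_s\le p]$, $\sigma=\E[(p-v_s)^+]$ and $\psi_i=\phi_i(v_i)-\sigma$. By Lemma \ref{lem:tax}, every $W_i(z)$ is contained in $L$, and the seller's expected utility from trades at price $p$ is $\sigma\Pr[L]$. The buyers' expected utility from these trades is $\E[B(v_s)]$, where
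\[
B(z)=\sum_i\E\bigl[(v_i-p)\one_{W_i(z)}\bigr].
\]
Since $B(z)=0$ for $z>p$, we have $\E[B(v_s)]\le F\cdot\sup_zB(z)$. So it is enough to prove, for every $z$, that
\begin{equation}\label{eq:goal}
F\cdot B(z)\le\E\bigl[(\Phi-\sigma)\one_L\bigr].
\end{equation}

\emph{One buyer.} Let $I$ be $(p,\infty)$ or $[p,\infty)$, and let $a$ be the least support point of $U_i$ in $I$. Then
\[
\E\bigl[(F\cdot(v_i-p)+\sigma)\one\{v_i\in I\}\bigr]
=\E\bigl[(v_i-v_s)\one\{v_s\le p,\ v_i\in I\}\bigr]
\le g_i(a)
\le\E\bigl[\phi_i(v_i)\one\{v_i\in I\}\bigr].
\]
The equality is by independence. The first inequality holds because the price $a\ge p$ keeps the same buyer values and can only add trades, and the second is Lemma \ref{lem:hull}. If $I$ contains no support point, both ends are zero.

Call a set $Y$ of buyer profiles an \emph{offer to $i$} if, for every $v_{-i}$, its section in the coordinate $v_i$ is $\emptyset$, $(p,\infty)$ or $[p,\infty)$. Averaging the last display over $v_{-i}$ shows that every such set satisfies
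\begin{equation}\label{eq:offer}
F\cdot\E[(v_i-p)\one_Y]\le\E[\psi_i\one_Y].
\end{equation}

\emph{All buyers.} By Lemma \ref{lem:tax}, $W_i(z)$ and $W_i(0)$ are offers to $i$. So is\footnote{For $z<p$ one could take $Y_i=W_i(z)$, since these sets partition $L$. The added profiles deal with $z=p$, where the indifferent seller may trade on only a part of $L$.}
\[
Y_i=W_i(z)\ \cup\ \{v\in W_i(0):\psi_j<0\text{ for all }j\ne i\},
\]
because the added condition does not involve $v_i$. We claim that, pointwise,
\begin{equation}\label{eq:point}
\sum_j\psi_j\one_{Y_j}\le\one_L\max_j\psi_j=(\Phi-\sigma)\one_L.
\end{equation}
Outside $L$ both sides vanish. A profile $v\in L$ lies in exactly one set $W_i(0)$. If $\psi_j<0$ for all $j\ne i$, then $v\in Y_i$ and the sum is at most $\psi_i$. Otherwise the maximum is non-negative and $v$ was not added to any set. The sets $W_j(z)$ are disjoint, so the sum then has at most one term. This proves \eqref{eq:point}.

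Finally, $W_i(z)\subseteq Y_i$ and $v_i\ge p$ on $Y_i$. By \eqref{eq:offer} and \eqref{eq:point},
\[
F\cdot B(z)\le\sum_iF\cdot\E[(v_i-p)\one_{Y_i}]\le\sum_i\E[\psi_i\one_{Y_i}]\le\E\bigl[(\Phi-\sigma)\one_L\bigr],
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Optimality follows from \eqref{eq:value} and Lemma \ref{lem:upper}. For the running time, note that
\[
g_i(p)=\Pr[v_s\le p]\,\E[v_i\one\{v_i\ge p\}]-\Pr[v_i\ge p]\,\E[v_s\one\{v_s\le p\}].
\]
Sorting and prefix sums give all plotted points in $O(m\log m)$ operations, and their planar convex hulls can be found within the same bound.
\end{proof}

\section{Learning an Almost Optimal Mechanism from Samples}

\begin{algorithm}[Learning the scores]\label{alg:learn}
Draw $n$ samples from $\bV$. For each agent $j\in\{s,1,\dots,k\}$, let $U_j$ be the empirical distribution of that agent's $n$ values. Run Algorithm \ref{alg:hull} on $\bU=U_s\times U_1\times\dots\times U_k$ and return $M_\phi$.
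\end{algorithm}

We first show that no score mechanism can overfit $\bU$.

\begin{lemma}\label{lem:stable}
Suppose that, for every agent $j$, the distribution functions of $U_j$ and $V_j$ differ by at most $\eta$ everywhere. Then every score mechanism $M_\phi$ satisfies
\[
|\GFT(M_\phi,\bU)-\GFT(M_\phi,\bV)|\le4(k+1)\eta.
\]
\end{lemma}

\begin{proof}
View the gain $h\in[0,1]$ as a function of one agent's value, with the others fixed. As a function of $v_s$ it is non-increasing. As a function of a buyer's value $v_j$, it is non-decreasing on each of the two ranges $v_j\ge t_j$ and $v_j<t_j$. On the first, $j$ leads and the price is fixed. On the second, either nobody leads, or one fixed buyer $i$ leads throughout. In that case $t_i$ is non-decreasing in $v_j$, so $h$ can only change from $0$ to $v_i-v_s\ge0$.

Each set $\{h>y\}$ is therefore a union of at most two disjoint intervals. The probabilities of any interval under the agent's two marginals differ by at most $2\eta$. Since $\E[h]=\int_0^1\Pr[h>y]\,dy$, exchanging these marginals changes $\E[h]$ by at most $4\eta$. This remains true after averaging over the other values. Now pass from $\bU$ to $\bV$ by exchanging the $k+1$ marginals in turn.
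\end{proof}

\subsection{Proof of Theorem \ref{thm:learn}}

We use two standard inequalities, each valid for all $x>0$.
\begin{itemize}
\item \emph{Dvoretzky--Kiefer--Wolfowitz} \cite{Mas90}. The empirical distribution function of $n$ independent draws from a distribution on $\mathbb{R}$ is everywhere within $x$ of the true one, except with probability at most $2e^{-2nx^2}$.
\item \emph{Bounded differences} \cite{McD89}. If $Z$ is a function of $N$ independent variables, and changing any one of them changes $Z$ by at most $c$, then $\Pr[Z<\E Z-x]\le e^{-2x^2/(Nc^2)}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:learn}]
Algorithm \ref{alg:learn} runs in polynomial time and returns a simple mechanism $M_\phi$. Let $\eta=\varepsilon/(8(k+1))$, so that $e^{-2n\eta^2}\le\delta/(2k+3)$. By the first inequality, the hypothesis of Lemma \ref{lem:stable} fails with probability at most $(2k+2)\delta/(2k+3)$.

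Before sampling, fix a simple mechanism $M^*$ with $\GFT(M^*,\bV)\ge\OPT(\bV)-\varepsilon/4$. The random variable $Z=\GFT(M^*,\bU)$ is the average gain of $M^*$ over the $n^{k+1}$ profiles formed by choosing one sampled value per agent. Each such profile has distribution $\bV$, so $\E Z=\GFT(M^*,\bV)$. Each of the $(k+1)n$ independent sampled values appears in a $1/n$ fraction of the profiles, and so affects $Z$ by at most $1/n$. By the second inequality,
\[
\Pr[Z<\E Z-\varepsilon/4]\le e^{-n\varepsilon^2/(8(k+1))}\le\frac{\delta}{2k+3}.
\]

With probability at least $1-\delta$, neither failure occurs. Then Lemma \ref{lem:stable} and Theorem \ref{thm:opt} give
\begin{align*}
\GFT(M_\phi,\bV)&\ge\GFT(M_\phi,\bU)-\varepsilon/2\ \ge\ \GFT(M^*,\bU)-\varepsilon/2\\
&\ge\GFT(M^*,\bV)-3\varepsilon/4\ \ge\ \OPT(\bV)-\varepsilon.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Relation to Compatible Pairs}\label{app:bossy}

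This appendix is not used in the proofs. For two buyers, \cite{BFN24} define $f_1(v_2)$ as the price that buyer 1 pays whenever he buys against the bid $v_2$, and define $f_2(v_1)$ symmetrically. They call the pair \emph{compatible} if $v_1>f_1(v_2)$ and $v_2>f_2(v_1)$ never hold together. The thresholds $(t_1,t_2)$ of a score mechanism form such a pair, so Algorithm \ref{alg:hull} also gives an output in the form required by their Theorem 3.

Their Lemma 3.3 asserts that the pair of every simple mechanism is compatible. This can fail when the seller's bid affects who buys. Post the price $1/2$ to all three agents. If all three accept, sell to buyer 1 when $v_s\le1/4$ and to buyer 2 otherwise. If the seller and only one buyer accept, sell to that buyer. Every agent faces either no offer or the price $1/2$, as determined by the others, so this mechanism is simple. Yet $f_1\equiv f_2\equiv1/2$, and compatibility fails at $v_1=v_2=1$.

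Lemma \ref{lem:upper} applies to such mechanisms too. The learning theorem of \cite{BFN24} therefore holds as stated, against all simple mechanisms.

\end{document}
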